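\documentclass[11pt,twoside]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Exc}{\operatorname{Exc}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\P}{\mathbb P}
\newcommand{\ah}{a_{\mathrm{hom}}}
\newcommand{\rr}{r_{\mathrm{reg}}}
\newcommand{\dd}{\mathsf d}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
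\newcommand{\cX}{\mathcal X}
\newcommand{\one}{\mathbf 1}

\title[Optimal minimal radii for degenerate random operators]{Optimal moments of the minimal radius and regularity without moment bounds for degenerate random elliptic operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study elliptic equations in divergence form whose symmetric random coefficient field $a$ may be degenerate and unbounded. Its law is stationary and satisfies a spectral gap inequality with coarsening exponent $\beta\in[0,1)$. Bella and Kniely showed that if local averages of $|a|^p$ and $|a^{-1}|^q$ have stretched exponential moments, then so does the minimal radius $r_*$ of the large-scale regularity theory, with an exponent proportional to a hole-filling exponent. We find the best exponent under their hypotheses: for coefficient moments of order $\alpha$ it equals $\max_{m\geq1}\alpha d(1-\beta^m)/(1+2\alpha m)$. We also prove that the excess decay and the mean-value property hold without any moment assumption on $a$ or $a^{-1}$, beyond a radius with stretched exponential moments of every order below $(1-\beta)/2$. Examples show that neither exponent can be increased.
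\end{abstract}
\maketitle

\section{Introduction and main results}

This paper concerns the length scale beyond which solutions of $-\nabla\cdot a\nabla u=0$, with a random, degenerate and unbounded field $a$, are as regular as harmonic functions. Bella, Fehrman, and Otto \cite{BFO} proved that this scale is almost surely finite under moment bounds on $a$ and $a^{-1}$. Bella and Kniely \cite{BK} added a spectral gap inequality and obtained a stretched exponential moment with a small exponent. We improve their theorem in two ways. Under their hypotheses, we determine the optimal exponent. For the regularity estimates themselves, we remove the moment bounds altogether and again identify the critical exponent.

Large-scale regularity goes back to Avellaneda and Lin \cite{AL} for periodic coefficients. For uniformly elliptic random coefficients it was developed by Armstrong and Smart \cite{AS} and by Gloria, Neukamm, and Otto \cite{GNO}. Several degenerate models have been treated since \cite{BK}. Clozeau, Gloria, and Qi \cite{CGQ} built a quantitative theory for log-normal coefficients. Gloria and Qi \cite{GQ} proved corrector bounds with optimal scaling for independent conductances on $\Z^d$ with sufficiently many moments; for conductances with stretched exponential moments, their stochastic exponent is not optimal. Armstrong and Kuusi \cite{AK} gave a general theory based on coarse-grained ellipticity; see also \cite{AKL}. We return to these works after stating our first theorem.

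\begin{definition}[Ensemble of coefficient fields]\label{def:ens}
Fix $d\geq2$ and $p,q\in(1,\infty)$ with
\[
\nu:=1-\frac d2\Big(\frac1p+\frac1q\Big)>0 .
\]
Let $\Omega$ be the set of symmetric, a.e.\ positive definite fields $a:\R^d\to\R^{d\times d}$ with
\[
\mu:=|a|\in L^p_{\rm loc}(\R^d),\qquad \lambda^{-1}:=|a^{-1}|\in L^q_{\rm loc}(\R^d),
\]
equipped with the topology of $L^1_{\rm loc}$. An \emph{ensemble} is a Borel probability measure $\P$ on $\Omega$ which is stationary and ergodic under the translations of $\R^d$. Its expectation is denoted by $\langle\cdot\rangle$.
\end{definition}

No expectation is assumed to be finite here. For instance, $\Omega$ contains every continuous field of symmetric positive definite matrices.

\begin{notation}
We write $|\xi|_a^2:=\xi\cdot a\xi$. The space $H^1_a(O)$ consists of all $u\in W^{1,1}_{\rm loc}(O)$ with $\int_O|\nabla u|_a^2<\infty$. Such a function is \emph{$a$-harmonic} if $\int\nabla v\cdot a\nabla u=0$ for all compactly supported $v\in H^1_a(O)$; on $\R^d$ this is required in every ball. We set
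\[
N_r(u;x):=\Big(\fint_{B_r(x)}|\nabla u|_a^2\Big)^{\frac12},\qquad N_r(u):=N_r(u;0),
\]
summing over the components if $u$ is vector-valued. We fix a smooth, radially nonincreasing probability density $\varphi$ supported in $B_1$ and put $\varphi_r:=r^{-d}\varphi(\cdot/r)$. Repeated indices are summed. Constants, including those hidden in $\lesssim$, may depend on the ensemble and on the exponents, but not on the realization $a$ or on the scales.
\end{notation}

By H\"older's and Sobolev's inequalities, $\mu u^2$ is locally integrable for $u\in H^1_a$. Products with Lipschitz cut-off functions are therefore admissible test functions.

\begin{definition}[Spectral gap inequality]\label{def:sg}
Let $\beta\in[0,1)$, and let $\{D\}$ be a partition of $\R^d$ into \emph{cells} such that each $D$ has diameter at most $(1+\dist(0,D))^\beta$ and contains a ball of radius $c(d)(1+\dist(0,D))^\beta$. The ensemble satisfies the \emph{spectral gap inequality} if, for some $\kappa>0$,
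\begin{equation}\label{eq:sg}
\big\langle(F-\langle F\rangle)^2\big\rangle\leq\frac1\kappa\bigg\langle\sum_D\Big(\int_D\Big|a^{\frac12}\frac{\partial F}{\partial a}a^{\frac12}\Big|\Big)^2\bigg\rangle
\end{equation}
whenever $F$ is a bounded $C^1$ function of finitely many integrals $\int_A\xi\cdot a\xi$, where $A$ is bounded, $|A|>0$, and $\xi\ne0$.
\end{definition}

This is the hypothesis of \cite{BK}, required only for cylinder functions. In the absence of moments, affine functions may have infinite mean energy, so the definition of the corrector needs a small adjustment.

\begin{definition}[Corrector]\label{def:cor}
Let $\cH$ be the Hilbert space of stationary vector fields $f$ with $\langle|f|_a^2\rangle<\infty$. For $\xi\in\R^d$, the \emph{corrector} $\phi_\xi$ is defined, up to a constant, by requiring that $\xi+\nabla\phi_\xi$ be the element of least norm in the closure of $\{\xi+\nabla\psi\in\cH:\psi\text{ stationary}\}$. We put $\phi_i:=\phi_{e_i}$, $w_i:=x_i+\phi_i$, $w:=(w_1,\dots,w_d)$, and
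\[
(\ah)_{ij}:=\langle\nabla w_i\cdot a\nabla w_j\rangle,\qquad \Exc(r):=\inf_{\xi\in\R^d}N_r(u-\xi\cdot w)^2 .
\]
\end{definition}

\begin{theorem}[Large-scale regularity without moment bounds]\label{thm:reg}
Let the ensemble satisfy \eqref{eq:sg}. Then the corrector exists and is linear in $\xi$, the functions $w_i$ are almost surely $a$-harmonic, and $\ah$ is positive definite. For every $0<s<\frac12(1-\beta)$ there is a random radius $\rr\geq1$ with
\begin{equation}\label{eq:rreg}
\Big\langle\exp\Big(\frac1C\rr^{\,s}\Big)\Big\rangle<2
\end{equation}
such that the following holds almost surely. If $R\geq r\geq\rr$ and $u$ is $a$-harmonic in $B_R$, then for all $\delta\in(0,1)$ and $\xi\in\R^d$,
\begin{gather}
\Exc(r)\leq C_\delta\Big(\frac rR\Big)^{2(1-\delta)}\Exc(R),\label{eq:exc}\\
\fint_{B_r}|\nabla u|_a^2\leq C\fint_{B_R}|\nabla u|_a^2,\label{eq:mvp}\\
\tfrac12|\xi|_{\ah}\leq N_r(\xi\cdot w)\leq2|\xi|_{\ah}.\label{eq:nondeg}
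\end{gather}
\end{theorem}

For any $t>0$, the theorem covers ensembles with $\langle\mu^t\rangle=\langle\lambda^{-t}\rangle=\infty$; see Remark \ref{rem:heavy}. Such fields lie outside the scope of \cite{BFO,BK,CGQ,GQ}. The result \cite[Theorem B]{AK} assumes coarse-grained ellipticity beyond a random scale with a superpolynomial tail. This forces the coarse-grained matrices of a unit cube to have all moments, and the tail of that scale enters the conclusion. By contrast, the exponent in \eqref{eq:rreg} does not depend on the tails of $a$.

This is a gain even when all moments are finite. Let $a=e^g\,\mathrm{Id}$, where $g$ is a continuous stationary Gaussian field whose covariance is $O(|x|^{-b})$ for some $b>d$. The Gaussian Poincar\'e inequality gives \eqref{eq:sg} with $\beta=0$, so \eqref{eq:rreg} holds for all $s<\frac12$. The minimal radius of \cite{CGQ} has a moment of the form $\exp(\frac1C\log^2r)$ only. There is no contradiction, since that radius also controls spatial averages of $a$ and $a^{-1}$. In spirit, Theorem \ref{thm:reg} is closer to results for independent conductances: the invariance principle of Andres, Barlow, Deuschel, and Hambly \cite{ABDH}, and the regularity theory on percolation clusters of Armstrong and Dario \cite{AD}.

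We now turn to the setting of \cite{BK}, in which
\begin{equation}\label{eq:K}
K:=\langle\mu^p\rangle^{\frac1p}+\langle\lambda^{-q}\rangle^{\frac1q}<\infty .
\end{equation}
Then $\phi$ is the usual corrector and $\langle\nabla\phi\rangle=0$. With the flux $q_i:=a\nabla w_i$, the flux corrector $\sigma_{ijk}$ is the sublinear solution of $-\Delta\sigma_{ijk}=\partial_jq_{ik}-\partial_kq_{ij}$. It is unique up to a constant; see \cite[Lemmas 1 and 2]{BFO}.

\begin{definition}[Ellipticity radius and minimal radius, as in \cite{BK}]\label{def:radii}
Assume \eqref{eq:K}, fix arbitrary constants $C_0>0$ and $M_0\geq1$, and let
\begin{align*}
\Sigma(r)&:=\frac1r\max\bigg\{\Big(\fint_{B_r}\Big|\phi-\fint_{B_r}\phi\Big|^{\frac{2p}{p-1}}\Big)^{\frac{p-1}{2p}},\ \Big(\fint_{B_r}\Big|\sigma-\fint_{B_r}\sigma\Big|^{\frac{2q}{q-1}}\Big)^{\frac{q-1}{2q}}\bigg\},\\
r_e&:=\inf\bigg\{r\geq1:\Big(\fint_{B_R}\mu^p\Big)^{\frac1p}+\Big(\fint_{B_R}\lambda^{-q}\Big)^{\frac1q}\leq4K\text{ for all }R>r\bigg\},\\
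r_*&:=\inf\big\{r\geq M_0r_e:\Sigma(R)\leq1/C_0\text{ for all }R>r\big\}.
\end{align*}
\end{definition}

The remaining hypothesis of \cite{BK} is that, for some $\alpha>0$,
\begin{equation}\label{eq:alpha}
\Big\langle\exp\Big(\frac1C\Big(\int_{B_1}f\Big)^\alpha\Big)\Big\rangle<2\qquad\text{for }f=\mu^p\text{ and }f=\lambda^{-q}.
\end{equation}
Under this condition, \cite[Lemma 1.10]{BK} gives $r_e$ a stretched exponential moment of order $\frac\alpha{\alpha+1}\frac d2(1-\beta)$. The main result \cite[Theorem 1.11]{BK} gives $r_*$ one of order $\varepsilon\frac d2(1-\beta)$, where $\varepsilon=\varepsilon(d,K)\in(0,1)$ is a hole-filling exponent and $\alpha=\frac\varepsilon{1-\varepsilon}$. The correct order for both radii turns out to be
\begin{equation}\label{eq:sstar}
s_*:=\max_{m=1,2,\dots}\frac{\alpha\,d\,(1-\beta^m)}{1+2\alpha m}.
\end{equation}

\begin{lemma}[Optimal moments for $r_e$]\label{lem:re}
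If \eqref{eq:sg} and \eqref{eq:alpha} hold, then $\langle\exp(\frac1Cr_e^{s_*})\rangle<2$ for some $C>0$.
\end{lemma}

\begin{theorem}[Optimal moments for $r_*$]\label{thm:rstar}
Let the ensemble satisfy \eqref{eq:sg} and \eqref{eq:K}.
\begin{enumerate}
\item For every $0<s<\frac d2(1-\beta)$ there are $\gamma,C>0$ and a random variable $r_s\geq1$ with $\langle\exp(\frac1Cr_s^s)\rangle<2$ such that, almost surely, $\Sigma(r)\leq Cr^{-\gamma}$ for all $r\geq\max\{r_e,r_s\}$, and
\[
M_0r_e\leq r_*\leq\max\{M_0r_e,r_s\}.
\]
\item If \eqref{eq:alpha} holds for some $\alpha>0$, then $\langle\exp(\frac1Cr_*^{s_*})\rangle<2$ for some $C>0$.
\end{enumerate}
\end{theorem}

Taking $m=1$, and using $1-\beta^m\leq m(1-\beta)$, we see that
\begin{equation}\label{eq:compare}
\frac\alpha{\alpha+1}\frac d2(1-\beta)<\frac{2\alpha}{2\alpha+1}\frac d2(1-\beta)\leq s_*<\frac d2(1-\beta).
\end{equation}
For the value of $\alpha$ used in \cite{BK}, the exponent is thus multiplied by at least $\frac2{1+\varepsilon}$. Moreover, $s_*$ is independent of $K$ and tends to $\frac d2(1-\beta)$ as $\alpha\to\infty$, whereas the exponent in \cite{BK} is capped by the hole-filling exponent.

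\begin{theorem}[Optimality of the exponents]\label{thm:opt}
Let $d,p,q,\beta$ and the partition be given.
\begin{enumerate}
\item There is an ensemble satisfying \eqref{eq:sg}, with $\lambda\geq1$ and all moments of $\mu$ finite, for which no radius $\rr$ satisfies both \eqref{eq:mvp} and \eqref{eq:rreg} with some $s>\frac12(1-\beta)$, whatever the constants.
\item For every $\alpha>0$ there is an ensemble satisfying \eqref{eq:sg} and \eqref{eq:alpha} such that $\langle\exp(\frac1Cr_e^s)\rangle=\langle\exp(\frac1Cr_*^s)\rangle=\infty$ for all $s>s_*$ and $C>0$.
\end{enumerate}
\end{theorem}

In \cite{BK}, inequality \eqref{eq:sg} is applied to averages of $\nabla(\phi,\sigma)$, and the factor $\varepsilon$ arises in the estimate of their sensitivity. We use \eqref{eq:sg} only through the following version of the concentration theorem of Gromov and Milman \cite{GM}. For $a,a'\in\Omega$, set
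\[
\dd_D(a,a'):=\inf\{t\geq0:e^{-t}a'\leq a\leq e^ta'\text{ a.e.\ in }D\},\qquad \dd(a,a'):=\Big(\sum_D\dd_D(a,a')^2\Big)^{\frac12}.
\]

\begin{lemma}[Most fields are close to a typical one]\label{lem:conc}
Assume \eqref{eq:sg}. For every event $G$ with $\P(G)>\frac14$ and every $t>0$, there is a closed set $G^t\subset\Omega$ with $\P(G^t)\geq1-36e^{-\sqrt\kappa t}$ such that each $a\in G^t$ satisfies $\dd(a,a')\leq t$ for some $a'\in G$.
\end{lemma}

If $\dd(a,a')\leq R^s$, the two fields nearly agree in $B_R$ outside roughly $R^{2s}$ cells of diameter at most about $R^\beta$. For $s<\frac d2(1-\beta)$, these cells occupy a small fraction of the volume, which is enough when $R\geq r_e$. For $s<\frac12(1-\beta)$, even the sum of their diameters is much smaller than $R$. Most coordinate hyperplanes then miss them, and the values of $a$ on these cells become irrelevant. Proposition \ref{prop:stab} makes both statements precise and is the core of the paper.

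Several ingredients are adaptations of known ideas. The percolation estimate uses sprinkling, as is customary for correlated fields \cite{PR,Mui}. Bypassing small clusters of bad coefficients is in the spirit of \cite{AD}. Cut-off functions which vary only across well-chosen hypersurfaces were used by Bella and Sch\"affner \cite{BS}. Lemma \ref{lem:approx} is a quantitative form of Tartar's method of oscillating test functions, and the excess iteration follows \cite{AL,AS,GNO}. Thin conducting cylinders are a familiar obstruction to regularity; see \cite{AAKT} and the references there.

\begin{remark}
Our proofs use the ergodic theorem, so the constants depend on the ensemble in a non-explicit way. The results of \cite{AK} have explicit constants and allow for non-symmetric fields and other mixing conditions; we do not recover those features. We also leave open the endpoint $s=\frac12(1-\beta)$ in \eqref{eq:rreg}. All proofs remain valid if $H^1_a$ is replaced by the local closure of the Lipschitz functions.
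\end{remark}

\section{Large-scale regularity without moment bounds}

\subsection{Proof of Lemma \ref{lem:conc}: Most fields are close to a typical one}

\begin{proof}[Proof of Lemma \ref{lem:conc}]
Since $\Omega$ is a Borel subset of a Polish space, $G$ contains a compact set $G_0$ with $\P(G_0)\geq\frac14$. Consider the countably many continuous functions $y_{D,i}(a):=\log\int_{D\cap B^i}\xi^i\cdot a\xi^i$, where $B^i$ is a rational ball with $|D\cap B^i|>0$ and $\xi^i\in\mathbb Q^d\setminus\{0\}$. By Lebesgue's differentiation theorem,
\[
\dd_D(a,a')=\sup_i|y_{D,i}(a)-y_{D,i}(a')| .
\]
Moreover, $\partial y_{D,i}/\partial a$ is supported in $D$ and $\int_D|a^{1/2}(\partial y_{D,i}/\partial a)a^{1/2}|=1$. Let $\Pi_n:\Omega\to\R^n$ collect the first $n$ of these functions, and equip $\R^n$ with the norm $(\sum_D\max_i|y_{D,i}|^2)^{1/2}$.

Let $f$ be smooth, bounded, and $1$-Lipschitz for this norm, so that $\sum_D(\sum_i|\partial_{D,i}f|)^2\leq1$. Put $F:=f\circ\Pi_n$ and $\Psi(\tau):=\langle e^{\tau(F-\langle F\rangle)}\rangle$. We follow the standard argument in \cite[Section 3.1]{Led}. Applied to $e^{\tau F/2}$, inequality \eqref{eq:sg} gives $(1-\frac{\tau^2}{4\kappa})\Psi(\tau)\leq\Psi(\tau/2)^2$. By iteration,
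\[
\Psi(\pm\sqrt\kappa)\leq\prod_{k\geq0}(1-4^{-k-1})^{-2^k}\leq3 .
\]
By mollification, this also holds for $F:=\min\{t,\dist(\Pi_na,\Pi_nG_0)\}$. As $F=0$ on $G_0$, we get $e^{\sqrt\kappa\langle F\rangle}\leq12$, and hence $\P(F=t)\leq36e^{-\sqrt\kappa t}$. The closed sets $\{\dist(\Pi_na,\Pi_nG_0)\leq t\}$ decrease in $n$. By the compactness of $G_0$, their intersection $G^t$ has the required property.
\end{proof}

\subsection{Auxiliary results on the region where $a$ degenerates}

For $M>0$, let $\mathcal B_M$ be the union of the balls $B_1(x)$ over all $x$ with
\[
\|\mu\|_{L^p(B_3(x))}+\|\lambda^{-1}\|_{L^q(B_3(x))}>M .
\]
Its connected components $\cC$ are called \emph{$M$-clusters}. The stationary field
\[
\rho_M(x):=\max\Big\{1,\ \sup_{\cC}\big(4\diam\cC-\dist(x,\cC)\big)\Big\}
\]
is nonincreasing in $M$, and it is $1$-Lipschitz if it is finite. We call a random variable $T\geq0$ \emph{tame} if $\langle\exp(T^\gamma)\rangle<\infty$ for some $\gamma>0$.

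\begin{lemma}[Clusters are small]\label{lem:clusters}
There are $M>0$ and a stationary field $r_1\geq16$ such that, with $\rho:=\rho_M$, both $\rho(0)$ and $\sup_{B_1}r_1$ are tame, and
\begin{equation}\label{eq:r1}
\fint_{B_r(x)}\rho^{4d^2}\leq\frac43,\qquad\sup_{B_r(x)}\rho\leq r^{\frac14}\qquad\text{for all }r\geq r_1(x).
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1. Diameter of the clusters.}
Let $\pi(R,M)$ be the probability that a path in $\mathcal B_M$ joins $B_1$ to $\partial B_R$. Fix $\gamma>0$ with $2\gamma+\max\{\beta,\frac12\}<1$. Set $R_{k+1}:=R_k^2$, $\tau_k:=2^{-k-1}$, and $M_{k+1}:=e^{\tau_k}M_k$. We claim that, for suitable $R_0$ and $M_0$,
\[
\pi(R_k,M_k)\leq36\exp(-\sqrt\kappa R_k^\gamma)\qquad\text{for all }k\geq0 .
\]
Given $R_0$, this holds for $k=0$ if $M_0$ is large, by the definition of $\Omega$.

Assume the claim for $k$. Let $G$ be the event that all $M_k$-clusters meeting $\overline B_{R_{k+1}}$ have diameter at most $2R_k$. A union bound gives $\P(G)\geq\frac12$ if $R_0$ is large. Let $a\in G^t$ with $t:=R_{k+1}^\gamma$, and take $a'\in G$ with $\dd(a,a')\leq t$. At most $n:=t^2/\tau_k^2$ cells satisfy $\dd_D(a,a')>\tau_k$. Hence $\mathcal B_{M_{k+1}}(a)\cap\overline B_{R_{k+1}}$ is covered by the $M_k$-clusters of $a'$ and at most $n$ open balls of radius $CR_{k+1}^\beta$. A shortest chain of these sets contains each ball at most once and never two consecutive clusters. Every path in the covered set therefore has diameter at most
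\[
C(n+1)(R_{k+1}^\beta+R_k)<R_{k+1}-1,
\]
provided $R_0$ is large. Lemma \ref{lem:conc} completes the induction.

Thus $\pi(R,M)\lesssim\exp(-cR^{\gamma/2})$ for $M\geq eM_0$. By a union bound, $\rho_M(0)$ is tame. In the same way, for each $\epsilon>0$ there is $\gamma'>0$ such that, with probability at least $1-Ce^{-r^{\gamma'}}$,
\begin{equation}\label{eq:smallclusters}
\diam\cC\leq(r+\dist(0,\cC))^\epsilon\qquad\text{for all $M$-clusters }\cC .
\end{equation}

\emph{Step 2. Spatial averages.}
By \eqref{eq:smallclusters}, the clusters that contribute to $\rho_M(0)$ for some $M\geq eM_0$ almost surely lie in a bounded set. So $\rho_M(0)\downarrow1$ as $M\to\infty$. Choose $M'\geq eM_0$ with $\langle\rho_{M'}^{4d^2}\rangle\leq\frac{17}{16}$, and put $M:=eM'$. Markov's inequality for $\rho_{M'}^{4d^2}-1$ shows that $G:=\{\fint_{B_r}\rho_{M'}^{4d^2}\leq\frac98\}$ has probability at least $\frac12$.

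Let $a\in G^{r^\epsilon}$ satisfy \eqref{eq:smallclusters}, and take $a'\in G$ with $\dd(a,a')\leq r^\epsilon$. For $x\in B_r$ we have $\rho_M(x)\lesssim r^\epsilon$, and only clusters contained in $B_{Cr^\epsilon}(x)$ contribute to it. Hence $\rho_M(x;a)\leq\rho_{M'}(x;a')$, unless $x$ is within distance $Cr^\epsilon$ of one of the at most $r^{2\epsilon}$ cells with $\dd_D(a,a')>1$. Consequently,
\[
\fint_{B_r}\rho_M^{4d^2}\leq\frac98+Cr^{4d^2\epsilon+2\epsilon+d(\beta+\epsilon)-d}\leq\frac54
\]
if $\epsilon$ is small and $r$ is large. We sum the exceptional probabilities over integers $r$. The gap between $\frac54$ and $\frac43$ allows us to pass to all large radii and all centers in $B_1$. Finally, since $\rho\geq1$ is $1$-Lipschitz, the first bound in \eqref{eq:r1} implies $\sup_{B_r(x)}\rho\lesssim r^{1/(4d)}$. The second bound follows after increasing $r_1$ by a constant.
\end{proof}

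For a cluster $\cC$, let $\widehat\cC$ be the complement of the unbounded component of $\R^d\setminus\cC$. By Lemma \ref{lem:fill}, these sets are open, have connected boundaries, and are pairwise nested or disjoint. We have $\rho\geq3\diam\widehat\cC\geq6$ on $\widehat\cC$. Since every cluster contains a unit ball, the family is locally finite. Its maximal members $H$ are called \emph{holes}, and $\cG$ denotes the complement of their union. Note that $\partial H\subset\cG$.

Let $y_H\in\partial H$ be the lexicographically smallest point of $\overline H$. Put $\chi:=\min\{1,\dist(\cdot,\cG)\}$, $\cG^+:=\{\chi<1\}$, and $\bar u(x):=\fint_{B_1(x)}u$. We define
\[
Pu:=\bar u+\sum_H\one_H\,\chi\,\big(\bar u(y_H)-\bar u\big),\qquad S_ru:=(Pu)*\varphi_r,\qquad Y_i:=Px_i .
\]
The map $Y$ is a locally Lipschitz substitute for the identity which is constant deep inside each hole. The field $Y-x$ is stationary, and
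\begin{equation}\label{eq:Y}
|Y-x|\leq\rho,\qquad|\nabla Y|\lesssim\rho\,\one_{\cG^+},\qquad|\nabla Y|_a^2\lesssim\omega:=\rho^2(1+\mu)\one_{\cG^+}.
\end{equation}

\begin{lemma}[Poincar\'e inequality outside the holes]\label{lem:poinc}
For $r\geq r_1(x)$ and $u\in H^1_a(B_{6r}(x))$,
\begin{gather}
\fint_{B_r(x)}\omega\lesssim1,\qquad|\cG\cap B_r(x)|\geq\tfrac23|B_r|,\label{eq:vol}\\
\fint_{B_{3r}(x)}|\nabla Pu|+\sup_{B_{2r}(x)}\big(|\nabla S_ru|+r|\nabla^2S_ru|\big)\lesssim N_{6r}(u;x),\label{eq:grad}\\
\fint_{B_r(x)}\big(|u-S_ru(x)|^2+|u-(S_ru)(Y)|^2\big)\,\omega\lesssim r^2N_{6r}(u;x)^2 .\label{eq:poinc}
\end{gather}
\end{lemma}

\begin{proof}
Let $x=0$, and write $e(y):=\int_{B_{\rho(y)}(y)}|\nabla u|_a^2$. For $y\in\cG^+$ we have $\|\mu\|_{L^p(B_1(y))}+\|\lambda^{-1}\|_{L^q(B_1(y))}\leq M$. H\"older's and Sobolev's inequalities then give
\begin{equation}\label{eq:local}
|\nabla\bar u(y)|^2+\int_{B_1(y)}|u-\bar u(y)|^2(1+\mu)\lesssim\int_{B_1(y)}|\nabla u|_a^2 .
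\end{equation}
The balls of radius $\frac12$ around a maximal $\frac14$-separated subset of $\partial H$ have a connected union, because $\partial H$ is connected. So any $y\in H\cap\cG^+$ is joined to $y_H$ by a polygon of length $\lesssim\rho(y)^d$ within distance less than $1$ from $\partial H$. Integrating $\nabla\bar u$ along it, we find for a.e.\ $y$ that
\begin{equation}\label{eq:pointwise}
|\nabla Pu(y)|+|Pu-\bar u|(y)\one_{\cG^+}(y)\lesssim\rho(y)^d\min\Big\{e(y)^{\frac12},\ \int_{B_{\rho(y)}(y)}|\nabla u|\Big\}.
\end{equation}
Moreover,
\begin{equation}\label{eq:kernel}
\rho(y)^{-d-1}e(y)\lesssim\int_{B_{\rho(y)}(y)}(1+|y-z|)^{-d-1}|\nabla u|_a^2(z)\,dz,
\end{equation}
so that $\fint_{B_{r+1}}\rho^{-d-1}e\lesssim N_{2r}(u)^2$. Since $d(3d+1)\leq4d^2$, H\"older's inequality and \eqref{eq:r1} yield
\begin{equation}\label{eq:Pu}
\Big(\fint_{B_{r+1}}|\nabla Pu|^{\frac{2d}{d+1}}\Big)^{\frac{d+1}{2d}}\lesssim\Big(\fint_{B_{r+1}}\rho^{d(3d+1)}\Big)^{\frac1{2d}}N_{2r}(u)\lesssim N_{2r}(u).
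\end{equation}
Used with $3r$ in place of $r$, this proves \eqref{eq:grad}.

For $z\in\cG^+$ we have $|B_1(z)\cap\cG^+|\gtrsim1$. Hence, for any $f\geq0$,
\[
\int_{B_r}f\omega\lesssim\int_{B_{r+1}\cap\cG^+}\rho(y)^2\int_{B_1(y)}f\,(1+\mu)\,dy .
\]
The choice $f=1$ gives the first part of \eqref{eq:vol}. The second follows from \eqref{eq:r1}, as $\rho\geq6$ on the holes. For $f=|u-c|^2$ with $c:=S_ru(0)$, estimates \eqref{eq:local} and \eqref{eq:pointwise} give
\[
\fint_{B_r}|u-c|^2\omega\lesssim\fint_{B_{r+1}}\rho^{2d+2}e+\fint_{B_{r+1}}\rho^2|Pu-c|^2 .
\]
Both terms are $\lesssim r^2N_{2r}(u)^2$. For the first, use $\rho^{3d+3}\lesssim r^{(3d+3)/(4d)}\leq r^2$. For the second, use H\"older's inequality, \eqref{eq:r1}, the embedding $W^{1,\frac{2d}{d+1}}\subset L^{\frac{2d}{d-1}}$, and \eqref{eq:Pu}. As $Y(B_r)\subset B_{2r}$, the rest of \eqref{eq:poinc} follows from \eqref{eq:vol} and \eqref{eq:grad}.
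\end{proof}

\subsection{Construction of the corrector}

\begin{lemma}[Existence of the corrector]\label{lem:cor}
The corrector exists and is linear in $\xi$, each $w_i$ is almost surely $a$-harmonic, and $\ah$ is positive definite. The stationary field
\[
\Xi:=\big(\nabla Pw_i-e_i,\ J_{ij}-(\ah)_{ij}\big)_{i,j},\qquad J_{ij}:=\nabla Y_j\cdot a\nabla w_i,
\]
satisfies $\langle\Xi\rangle=0$ and $\langle(\int_{B_1}|\Xi|)^{3/2}\rangle<\infty$.
\end{lemma}

\begin{proof}
Let $\cH_0$ be the closure of $\{\nabla\psi\in\cH:\psi\text{ stationary}\}$. By truncation, it suffices to use bounded $\psi$. Since $\int_{B_1}\omega\lesssim\rho(0)^2$, we have $\nabla Y_i\in\cH$. The closed set in Definition \ref{def:cor} is therefore $\nabla(\xi\cdot Y)+\cH_0$, and its element of least norm is the projection of $\nabla(\xi\cdot Y)$ onto $\cH_0^\perp$. It is almost surely a gradient, because convergence in $\cH$ implies almost sure convergence in $L^1_{\rm loc}$ along a subsequence.

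Let $v(a,\cdot)$ be measurable in $a$ and supported in a fixed ball, with $\sup|v|+\int|\nabla v|_a^2\leq1$. Then $\psi(a,x):=\int v(a(\cdot+y),x-y)\,dy$ is bounded and stationary, and $\nabla\psi\in\cH$. By stationarity,
\[
\Big\langle\int\nabla w_i\cdot a\nabla v\Big\rangle=\langle\nabla w_i\cdot a\nabla\psi\rangle=0 .
\]
If $w_i$ failed to be $a$-harmonic with positive probability, truncation and measurable selection would produce a $v$ making the left-hand side positive.

All moments of $\rho$ are finite. So \eqref{eq:pointwise} and \eqref{eq:kernel} imply
\begin{equation}\label{eq:Pcont}
\langle|\nabla Pu|^{\frac32}\rangle^{\frac23}\lesssim\langle|\nabla u|_a^2\rangle^{\frac12}\qquad\text{whenever }\nabla u\in\cH .
\end{equation}
Together with $\int_{B_1}|J|\lesssim\rho(0)N_1(w)$, this gives the moment bound for $\Xi$. If $u=Y_i+\psi$ with $\psi$ bounded and stationary, then $Pu-x_i$ is stationary and integrable, so $\langle\nabla Pu\rangle=e_i$. By \eqref{eq:Pcont}, it follows that $\langle\nabla Pw_i\rangle=e_i$ and $|\xi|\lesssim|\xi|_{\ah}$. Finally, $\langle J_{ij}\rangle=(\ah)_{ij}$ because $\nabla Y_j-\nabla w_j\in\cH_0$.
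\end{proof}

Choose bounded stationary fields $\psi^n$ with $\langle|\nabla(w-Y-\psi^n)|_a^2\rangle\leq n^{-2}$. By the ergodic theorem, there is an event $\Omega_0$ of full probability on which $r_1$ is finite, $w$ is $a$-harmonic, and
\begin{equation}\label{eq:erg}
\lim_{r\to\infty}N_r(\xi\cdot w)=|\xi|_{\ah},\qquad\limsup_{r\to\infty}N_r(w-Y-\psi^n)\leq\frac1n\qquad\text{for all }\xi,n .
\end{equation}
We measure the homogenization error at scale $L$ by
\[
\cE_L(x):=\sup\Big\{\Big|\int\zeta\,\Xi\Big|:\ \supp\zeta\subset B_{3L}(x),\ |\nabla\zeta|\leq L^{-d-1}\Big\}.
\]
Comparing $\zeta$ with $\zeta*\varphi_{\sqrt L}$ for the first bound, and using Lemma \ref{lem:poinc} for the second, we get
\begin{equation}\label{eq:EL}
\langle\cE_L\rangle\lesssim L^{-\frac12}+\langle|\Xi*\varphi_{\sqrt L}|\rangle,\qquad\cE_L(x)\lesssim1+N_{6L}(w;x)\quad\text{if }L\geq r_1(x).
\end{equation}

\subsection{A deterministic criterion for regularity}

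In the next definition, $Z$ serves to build cut-off functions, and $X$ is a system of almost harmonic coordinates. We abbreviate $\|f\|:=(\int_{B_4}|f|_a^2)^{1/2}$ and $U_\theta:=U*\varphi_\theta$. The constant $\Lambda$ will be fixed in Proposition \ref{prop:stab}.

\begin{definition}[Frame]\label{def:frame}
An \emph{$\epsilon$-frame} for $a$ consists of a Lipschitz map $Z:B_4\to\R^d$ and a map $X\in H^1_a(B_4)^d$ with the following properties.
\begin{itemize}
\item[(F1)] $|Z-x|\leq\epsilon$, $\ \|\nabla Z\|+\|\nabla X\|\leq\Lambda$, and $\big\||X-Z|\nabla Z\big\|\leq\epsilon$.
\item[(F2)] $|\int\nabla X_i\cdot a\nabla v|\leq\epsilon\|\nabla v\|$ for all $v\in H^1_a(B_4)$ supported in $B_2$.
\item[(F3)] $|\int\zeta\,(\nabla X_i\cdot a\nabla X_j-(\ah)_{ij})|\leq\epsilon\sup|\nabla\zeta|$ for all Lipschitz $\zeta$ supported in $B_2$.
\item[(F4)] For every $u\in H^1_a(B_4)$ with $\|\nabla u\|\leq1$ there is $U\in W^{1,1}(B_3)$ with $\int_{B_3}|\nabla U|\leq\Lambda$ and $\|\one_{B_2}(u-U_\theta)\nabla Z\|\leq\Lambda\theta^\nu$ for all $\theta\in[\epsilon,\frac12]$.
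\end{itemize}
We say that $a$ has an $\epsilon$-frame \emph{at scale $R$} if $a(R\,\cdot)$ has an $\epsilon$-frame.
\end{definition}

\begin{lemma}[Harmonic approximation]\label{lem:approx}
Let $(Z,X)$ be an $\epsilon$-frame with $\epsilon$ sufficiently small. Let $u$ be $a$-harmonic in $B_4$ with $\|\nabla u\|\leq1$, and let $U$ be as in (F4). Put $\vartheta:=\epsilon^{\nu/((d+2)(d+3))}$ and $h:=U_\vartheta$. Then
\begin{gather}
\sup_{B_{1/2}}\big(|\nabla h|+|\nabla^2h|\big)\lesssim1,\label{eq:hC2}\\
\sup_{B_{1/2}}|(a\nabla u)*\varphi_\vartheta-\ah\nabla h|\lesssim\vartheta\qquad\text{if }Z=\mathrm{id}.\label{eq:hflux}
\end{gather}
Moreover, there is $\gamma_0=\gamma_0(d,\nu)>0$ such that for all $r\in[\epsilon^{\gamma_0},\frac14]$ and $\xi\in\R^d$,
\begin{equation}\label{eq:onestep}
N_r(u-\nabla h(0)\cdot X)\lesssim r,\qquad\big|N_r(\xi\cdot X)-|\xi|_{\ah}\big|\lesssim r|\xi| .
\end{equation}
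\end{lemma}

\begin{proof}
\emph{Step 1. Two elementary bounds.}
Let $\zeta\in C_c^1(B_{3/2})$, and let $O\subset B_2$ be a ball containing $\supp\zeta(Z)$. Applying (F2) to $\zeta(Z)v$ gives
\begin{equation}\label{eq:A}
\Big|\int\zeta(Z)\nabla X_i\cdot a\nabla v\Big|\lesssim\|\zeta\|_{C^1}\big(\epsilon\|\one_O\nabla v\|+\|\one_Ov\nabla Z\|\big).
\end{equation}
For $f\in C^2$, define the two-scale expansion $\hat f:=f(Z)+\nabla f(Z)\cdot(X-Z)$. Since $\nabla\hat f-\partial_if(Z)\nabla X_i=\partial_{ij}f(Z)(X_i-Z_i)\nabla Z_j$, property (F1) yields
\begin{equation}\label{eq:B}
\|\one_O(\nabla\hat f-\partial_if(Z)\nabla X_i)\|+\|\one_O(\hat f-f)\nabla Z\|\lesssim\epsilon\|\nabla f\|_{C^1(O+B_\epsilon)} .
\end{equation}

\emph{Step 2. The homogenized equation.}
Let $\theta:=\epsilon^{1/(d+2)}$, so that $\epsilon\|\nabla U_\theta\|_{C^1(B_{5/2})}\lesssim\epsilon\theta^{-d-1}=\theta$. Apply \eqref{eq:A} to $v=u-\widehat{U_\theta}$. By \eqref{eq:B} and (F4),
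\[
\int\zeta(Z)\nabla X_i\cdot a\nabla u=\int(\zeta\partial_jU_\theta)(Z)\,\nabla X_i\cdot a\nabla X_j+O(\theta^\nu\|\zeta\|_{C^1}).
\]
On the right-hand side we replace $Z$ by $x$, apply (F3), and replace $U_\theta$ by $U$. Each operation costs $O(\theta\|\zeta\|_{C^1})$. Thus
\begin{equation}\label{eq:C}
\Big|\int\zeta(Z)\nabla X_i\cdot a\nabla u-\int\zeta\,e_i\cdot\ah\nabla U\Big|\lesssim\theta^\nu\|\zeta\|_{C^1}=\vartheta^{d+3}\|\zeta\|_{C^1}.
\end{equation}
Testing the equation for $u$ with $\hat\zeta$ and using \eqref{eq:B} and \eqref{eq:C}, we obtain $|\int\nabla\zeta\cdot\ah\nabla U|\lesssim\vartheta^{d+3}\|\zeta\|_{C^2}$. Take for $\zeta$ the translates of $\varphi_\vartheta$ and of its first derivatives. This shows $\|\nabla\cdot\ah\nabla h\|_{C^1(B_1)}\lesssim1$. As $\int_{B_1}|\nabla h|\lesssim1$, interior estimates for constant coefficients give \eqref{eq:hC2}.

If $Z=\mathrm{id}$, testing the equation with $\zeta(X_i-x_i)$ gives $|\int\zeta(\nabla X_i-e_i)\cdot a\nabla u|\lesssim\epsilon\|\zeta\|_{C^1}$. Together with \eqref{eq:C}, this proves \eqref{eq:hflux}.

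\emph{Step 3. Approximation in energy.}
Let $v:=u-\hat h$ on $O:=B_{2/5}$. By \eqref{eq:hC2}, \eqref{eq:B}, and (F4), we have $\|\one_O\nabla v\|\lesssim1$ and $\|\one_Ov\nabla Z\|\lesssim\vartheta^\nu$. Let $\eta$ be a cut-off function for $B_{3/10}$ in $B_{1/3}$. The equation for $u$, \eqref{eq:B}, and \eqref{eq:A} give
\[
\int\eta(Z)|\nabla v|_a^2=-\int v\,\nabla(\eta(Z))\cdot a\nabla u-\int(\eta\partial_ih)(Z)\nabla X_i\cdot a\nabla v+O(\epsilon)\lesssim\vartheta^\nu .
\]
Using \eqref{eq:B} and \eqref{eq:hC2} once more, we get for $r\leq\frac14$
\[
N_r(u-\nabla h(0)\cdot X)\lesssim r^{-\frac d2}\vartheta^{\frac\nu2}+(r+\epsilon)N_r(X).
\]
Finally, apply (F3) to functions approximating $\one_{B_r}$ from above and below within a layer of width $r^2$. This gives $N_r(\xi\cdot X)^2=|\xi|_{\ah}^2+O(r+\epsilon r^{-d-2})|\xi|^2$. The last two bounds imply \eqref{eq:onestep}.
\end{proof}

\begin{lemma}[Iteration]\label{lem:iter}
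Let $\epsilon(R)\to0$ be a deterministic function. Suppose that $a\in\Omega_0$ has an $\epsilon(R)$-frame at every dyadic scale $R\geq r_0$, where $r_0\geq1$.
\begin{enumerate}
\item For $R\geq r\geq r_0$, $\delta\in(0,1)$, and every $a$-harmonic $u$ in $B_R$, we have \eqref{eq:exc} and
\begin{equation}\label{eq:almostlip}
N_r(u)\leq C_\delta(R/r)^\delta N_R(u).
\end{equation}
Every $a$-harmonic function $u$ on $\R^d$ with $N_R(u)\to0$ as $R\to\infty$ is constant.
\item If $\epsilon(R)\lesssim R^{-\gamma}$ for some $\gamma>0$, then \eqref{eq:mvp} and \eqref{eq:nondeg} hold for $R\geq r\geq Cr_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Step 1. Excess decay.}
It suffices to consider dyadic radii larger than $Cr_0$, since changing a radius by a bounded factor only affects the constants. Let $X^R$ be the map $X$ of the frame at scale $R/4$, scaled back to $B_R$. By \eqref{eq:onestep}, every $a$-harmonic $u$ in $B_R$ admits a vector $\xi$ with $|\xi|\lesssim N_R(u)$ and
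\begin{equation}\label{eq:scaled}
N_r(u-\xi\cdot X^R)+\big|N_r(u)-|\xi|_{\ah}\big|\leq C\frac rRN_R(u)\qquad\text{if }\ \epsilon(R/4)^{\gamma_0}\leq\frac rR\leq\frac1{16}.
\end{equation}
Fix a small dyadic $\theta$. For large $R$, this range includes $r=\theta R$ and $r=\theta^2R$. In particular, $N_{\theta R}(u)\leq CN_R(u)$ with $C$ independent of $\theta$. Iteration gives \eqref{eq:almostlip}.

Let $W:=\{\xi\cdot w:\xi\in\R^d\}$. We claim that
\begin{equation}\label{eq:doubling}
N_R(f)\leq2N_{\theta R}(f)\qquad\text{for all }f\in W\text{ and all dyadic }R\geq Cr_0 .
\end{equation}
For sufficiently large $R$ this follows from \eqref{eq:erg}. If it holds for $R$, then \eqref{eq:scaled} gives $|N_{\theta R}(f)-N_{\theta^2R}(f)|\leq C\theta N_{\theta R}(f)$, so it holds for $\theta R$. This proves \eqref{eq:doubling} by downward induction.

Thus $N_{\theta R}$ is a Hilbert norm on the $d$-dimensional space $W$. By \eqref{eq:scaled} and \eqref{eq:doubling}, every $f\in W$ lies within $C\theta N_{\theta R}(f)$ of $V:=\{\xi\cdot X^R:\xi\in\R^d\}$. The orthogonal projection $W\to V$ is therefore injective, hence bijective, and every $v\in V$ lies within $C\theta N_{\theta R}(v)$ of $W$. Now \eqref{eq:scaled} yields $\Exc(\theta R)\leq C\theta^2N_R(u)^2$. Replacing $u$ by $u-f$ with $f\in W$ gives $\Exc(\theta R)\leq C\theta^2\Exc(R)$, and \eqref{eq:exc} follows by iteration.

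If $u$ is $a$-harmonic on $\R^d$ and $N_R(u)\to0$, then \eqref{eq:exc} shows that $\nabla u=\nabla(\xi_r\cdot w)$ on $B_r$ for some $\xi_r$. By \eqref{eq:erg}, $\xi_r\to0$ as $r\to\infty$. So $u$ is constant.

\emph{Step 2. Non-degeneracy and mean-value property.}
Let $f\in W$. By \eqref{eq:doubling}, $N_R(f)\lesssim(R/r)^{1/2}N_r(f)$ for $R\geq r\geq Cr_0$. Put $\gamma':=\gamma\gamma_0/2$, and apply \eqref{eq:scaled} with a dyadic $R\simeq r^{1+\gamma'}$. For $r'\in[\frac r2,r]$ we obtain
\[
|N_{r'}(f)-N_r(f)|\lesssim\frac rRN_R(f)\lesssim r^{-\gamma'/2}N_r(f).
\]
These relative errors are summable over dyadic scales. With \eqref{eq:erg}, this proves \eqref{eq:nondeg}.

Let $\xi_r$ attain the infimum in $\Exc(r)$. By \eqref{eq:nondeg}, $|\xi_R|\lesssim N_R(u)$, and $|\xi_{r'}-\xi_r|^2\lesssim\Exc(r)$ for $r'\in[\frac r2,r]$. Summing by means of \eqref{eq:exc} gives $|\xi_r|\lesssim N_R(u)$, and hence \eqref{eq:mvp}.
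\end{proof}

\subsection{Stability of frames under sparse perturbations}

\begin{proposition}[Fields close to a typical field have frames]\label{prop:stab}
Consider one of the following cases:
\[
\mathrm{(I)}\quad0<s<\tfrac12(1-\beta);\qquad\qquad\mathrm{(II)}\quad0<s<\tfrac d2(1-\beta)\ \text{ and \eqref{eq:K} holds}.
\]
There are $\gamma,C,\Lambda>0$ with the following property. Let $R\geq C$, $L:=R^\gamma$, and $L^{-1/2}\leq\epsilon\leq1$. Call a field in $\Omega_0$ \emph{$(R,\epsilon)$-typical} if
\begin{equation}\label{eq:typical}
\sup_{B_{8R}}r_1\leq L,\qquad N_{8R}(w)^2\leq2\operatorname{tr}\ah,\qquad\fint_{B_{6R}}\cE_L^2\leq\epsilon^2 .
\end{equation}
Let $a\in\Omega$ satisfy $\dd(a,a')\leq R^s$ for some $(R,\epsilon)$-typical $a'$. In case (II), assume also that $r_e(a)\leq R$. Then $a$ has a $C\epsilon$-frame at scale $R$. In case (II), one can take $Z=\mathrm{id}$, and $U=u$ in (F4).
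\end{proposition}

\begin{proof}
In this proof, $\rho,\omega,\cG,Y,w,J,\cE_L,N_r$, and $S:=S_L$ refer to $a'$. The spaces $H^1_a$ and $H^1_{a'}$ coincide, since $\dd(a,a')<\infty$. We work in $B_{5R}$, where $|Y-x|\leq\rho\leq L^{1/4}$. We write $\|f\|_a^2:=R^{-d}\int_{B_{5R}}|f|_a^2$, and likewise for $a'$. Local estimates are summed by means of
\[
\int_Of\leq\int_{O+B_L}\fint_{B_L(x)}f\,dx\qquad(f\geq0).
\]

Define $\tau>0$ by $2s+\beta=1-2\tau$ in case (I), and by $2s+d\beta=d-2\tau$ in case (II). We choose $\gamma$ so small that each of the finitely many expressions $L^CR^{-c}$ below, with $c,C>0$ depending only on $d,p,q,\tau$, is at most $L^{-2}$.

Put $\ell:=R^\beta L^2$, so that $L\ll\ell\ll R$. Let $E$ be the union of the cells that meet $B_{8R}$ and satisfy $\dd_D(a,a')>1/L$. There are at most $n:=R^{2s}L^2$ of them, each of diameter at most $\ell$, and
\begin{equation}\label{eq:sparse}
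n\ell\leq R^{1-\tau}\ \text{ in case (I)},\qquad n\ell^d\leq R^{d-\tau}\ \text{ in case (II)}.
\end{equation}
In $B_{8R}\setminus E$ we have $e^{-1/L}a'\leq a\leq e^{1/L}a'$. Let $E_k:=\{\dist(\cdot,E)<k\ell\}$. Choose $\zeta_0:\R^d\to[0,1]$ with $\zeta_0=0$ on $E_1$, $\zeta_0=1$ outside $E_2$, and $|\nabla\zeta_0|\leq1/\ell$.

\medskip
\emph{Step 1. A localized flux identity for $a'$.}
Let $\zeta$ be supported in $B_{3R}$ with $|\zeta|+\ell|\nabla\zeta|\lesssim1$, and let $O:=\supp\zeta+B_\ell$. We claim that for all $v\in H^1_{a'}(B_{5R})$,
\begin{equation}\label{eq:fluxid}
R^{-d}\Big|\int\zeta(Y)\nabla w_i\cdot a'\nabla v-\int\zeta\,e_i\cdot\ah\nabla Sv\Big|\lesssim\epsilon\|\one_O\nabla v\|_{a'} .
\end{equation}
Test the equation for $w_i$ with $\zeta(Y)(v-(Sv)(Y))$. By \eqref{eq:Y} and \eqref{eq:poinc}, we may replace $v$ by $(Sv)(Y)$ in the first integral, at the cost of $C\frac L\ell\|\one_O\nabla v\|_{a'}$. That integral then equals $\int f_j(Y)J_{ij}$ with $f_j:=\zeta\partial_jSv$.

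By \eqref{eq:grad}, $|f|+L|\nabla f|\lesssim N_{6L}(v;x)$ on $B_{2L}(x)$. By \eqref{eq:vol}, $\fint_{B_L(x)}|J|\lesssim N_L(w;x)$. We first replace $f_j(Y)$ by $f_j$, and then write $f_j=\int f_j\,\varphi_L(\cdot-x)\,dx$. This gives
\[
\Big|\int f_j(Y)J_{ij}-\int f_j(\ah)_{ij}\Big|\lesssim\int_{\supp\zeta+B_{2L}}\big(L^{-\frac34}N_L(w;x)+\cE_L(x)\big)N_{6L}(v;x)\,dx .
\]
The Cauchy--Schwarz inequality and \eqref{eq:typical} now prove \eqref{eq:fluxid}.

\medskip
\emph{Step 2. Construction of $X$.}
In case (I), let $F_j\subset\R$ be the complement of the projection of $E_3$ onto the $j$th axis, and set
\[
\Phi(x):=(\Phi_1(x_1),\dots,\Phi_d(x_d)),\qquad\Phi_j(t):=\int_0^t\one_{F_j}.
\]
Then $\Phi$ is locally constant on $E_3$, and $|\Phi-x|\lesssim R^{1-\tau}$ by \eqref{eq:sparse}. Let $\cX$ be the set of points having some coordinate in the corresponding projection of $E_4$. In case (II), let $\Phi:=\mathrm{id}$ and $\cX:=E_4$. In both cases $|(\cX+B_\ell)\cap B_{6R}|\lesssim R^{d-\tau}$. Define
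\[
X:=\Phi(Y)+\zeta_0(Y)\psi,\qquad\psi:=w-(Sw)(Y).
\]
By \eqref{eq:poinc},
\begin{equation}\label{eq:psi}
R^{-d}\int_{B_{5R}}|\psi|^2\omega\lesssim L^2 .
\end{equation}
For fixed $i$, the difference $\nabla X_i-\zeta_0(Y)\nabla w_i$ equals
\[
\zeta_0(Y)\big(\delta_{ij}-(\partial_jSw_i)(Y)\big)\nabla Y_j+\psi_i\nabla(\zeta_0(Y))+\big(\Phi_i'(Y_i)-\zeta_0(Y)\big)\nabla Y_i .
\]
The first two terms vanish on $E$. The first has norm $\lesssim\epsilon$, by \eqref{eq:vol} and because $|\nabla Sw_i-e_i|\lesssim\cE_L(x)$ on $B_{2L}(x)$. The second has norm $\lesssim L/\ell$ by \eqref{eq:psi}. The third is supported in $\cX$, so its part outside $E$ has norm $\lesssim R^{-\tau/2}$. On $E$ it vanishes in case (I). In case (II), the condition $r_e(a)\leq R$ bounds its squared norm on $E$ by
\[
CR^{-d}\int_{E\cap B_{5R}}\rho^2|a|\lesssim L^{\frac12}R^{-\tau(1-\frac1p)} .
\]
Altogether,
\begin{equation}\label{eq:Xw}
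\|\nabla X-\zeta_0(Y)\nabla w\|_a\lesssim\epsilon,\qquad\|\nabla X\|_a\lesssim1 .
\end{equation}

\medskip
\emph{Step 3. Properties (F2) and (F3).}
Let $v$ be supported in $B_{2R}$ with $\|\nabla v\|_a\leq1$. Then $Sv$ is supported in $B_{5R/2}$. Apply \eqref{eq:fluxid} with $\zeta$ equal to $\zeta_0$ times a cut-off function for $B_{5R/2}$ in $B_{3R}$, so that $O\cap E=\emptyset$. In view of \eqref{eq:Xw},
\[
R^{-d}\int\nabla X_i\cdot a\nabla v=(\ah)_{ij}R^{-d}\int\zeta_0\,\partial_jSv+O(\epsilon).
\]
In case (I), pick $k\neq j$. Integration in $x_j$ gives $\int\one_{F_k}(x_k)\partial_jSv=0$. The function $\zeta_0-\one_{F_k}(x_k)$ vanishes outside $\cX\setminus E_1$, and $\int_{B_{3R}\setminus E_1}|\nabla Sv|^2\lesssim R^d$ by \eqref{eq:grad}. Hence $R^{-d}|\int\zeta_0\partial_jSv|\lesssim R^{-\tau/2}$. In case (II), we use $\int\partial_jSv=0$, the second bound in \eqref{eq:pointwise}, and $r_e(a)\leq R$:
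\[
R^{-d}\Big|\int\zeta_0\,\partial_jSv\Big|\leq R^{-d}\int_{E_2}|\nabla Sv|\lesssim L^{\frac d2}R^{-d}\int_{E_3}|\nabla v|\lesssim L^{\frac d2}R^{-\tau\frac{q-1}{2q}} .
\]
This proves (F2).

Next, let $\zeta$ be supported in $B_{2R}$ with $|\nabla\zeta|\leq1/R$. By \eqref{eq:Xw} and \eqref{eq:fluxid}, the three quantities
\[
\int\zeta\,\nabla X_i\cdot a\nabla X_j,\qquad\int(\zeta\zeta_0^2)(Y)\nabla w_i\cdot a'\nabla w_j,\qquad\int\zeta\zeta_0^2\,e_i\cdot\ah\nabla Sw_j
\]
agree up to $O(\epsilon R^d)$. Since $|\nabla Sw_j-e_j|\lesssim\cE_L$, and $\zeta_0=1$ outside $\cX$, the last one equals $(\ah)_{ij}\int\zeta+O(\epsilon R^d)$. This proves (F3).

\medskip
\emph{Step 4. Properties (F1) and (F4) in case (I).}
Let $Z:=\Phi(Y)$. Since $\nabla Z=0$ on $E$, we have $|\nabla Z|_a^2\lesssim\omega$. So (F1) follows from \eqref{eq:vol}, \eqref{eq:psi}, and \eqref{eq:Xw}.

Let $F_j'$ be the complement of the $j$th projection of $E_1$, and put
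\[
F':=F_1'\times\dots\times F_d',\qquad\Gamma:=\bigcup_j\{x:x_j\in F_j'\}.
\]
The set $\Gamma$ is disjoint from $E_1$ and contains the $L$-neighborhood of $\supp\nabla Z$. Let $\int_{B_{4R}}|\nabla u|_a^2\leq R^d$ and $f:=Su$. By \eqref{eq:grad},
\[
\int_{\Gamma\cap B_{7R/2}}|\nabla f|^2\lesssim\int_{\Gamma\cap B_{7R/2}}N_{6L}(u;x)^2\,dx\lesssim R^d .
\]

Let $Q$ be an axis-parallel cube with side length comparable to $b:=R/L$. Then $|F'\cap Q|\geq\frac12|Q|$ by \eqref{eq:sparse}. Given $x\in Q$ with $x_j\in F_j'$, and $y\in F'\cap Q$, move from $x$ to $y$ by changing one coordinate at a time, the $j$th one last. Since $d\geq2$, this path stays in $\Gamma\cap Q$. Integrating along these paths yields
\[
\int_{\Gamma\cap Q}\Big|f-\fint_{F'\cap Q}f\Big|^2\lesssim b^2\int_{\Gamma\cap Q}|\nabla f|^2 .
\]
Take a partition of unity $(\eta_z)_{z\in b\Z^d}$ subordinate to the cubes $Q_z:=z+(-b,b)^d$, with $|\nabla\eta_z|\lesssim1/b$. Set $U:=\sum_z\eta_z\fint_{F'\cap Q_z}f$. The last inequality, applied to the cubes $z+(-2b,2b)^d$, gives
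\[
\int_{B_{3R}}|\nabla U|^2\lesssim R^d,\qquad\int_{\Gamma\cap B_{3R}}|f-U|^2\lesssim b^2R^d .
\]
For $V:=U*\varphi_{\theta R}$ with $\theta\in[\frac1L,\frac12]$, we conclude from \eqref{eq:vol} and \eqref{eq:poinc} that
\begin{align*}
\int_{B_{2R}}|u-V|^2|\nabla Z|_a^2&\lesssim\int_{\Gamma\cap B_{2R+L}}\Big(L^2N_{6L}(u;x)^2+|f-V|^2(x)+L^2\sup_{B_L(x)}|\nabla V|^2\Big)dx\\
&\lesssim(\theta R)^2R^d .
\end{align*}
Here we used $\int_{B_{2R+L}}|U-V|^2\lesssim(\theta R)^2R^d$ and $\sup_{B_L(x)}|\nabla V|^2\lesssim\fint_{B_{\theta R+L}(x)}|\nabla U|^2$. This is (F4).

\medskip
\emph{Step 5. Properties (F1) and (F4) in case (II).}
Let $Z:=\mathrm{id}$, so that $|\nabla Z|_a^2\leq d|a|$. Since $r_e(a)\leq R$, property (F4) with $U=u$ follows from H\"older's inequality and \eqref{eq:moll}.

On $\cG$ we have $Y=x$ and $\omega\geq1$, so $\int_{\cG\cap B_{5R}}|X-x|^2\lesssim L^2R^d$ by \eqref{eq:psi}. Moreover, $\fint_{B_{5R}}|\nabla X|^{\frac{2q}{q+1}}\lesssim1$ by \eqref{eq:Xw}. By \eqref{eq:vol}, $\cG$ fills two thirds of each ball of radius $L$ centered in $B_{4R}$. Poincar\'e's inequality on these balls gives $(\fint_{B_{4R}}|X-x|^{\frac{2q}{q+1}})^{\frac{q+1}{2q}}\lesssim L$. By \eqref{eq:GN}, it follows that
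\[
\frac1R\Big(\fint_{B_{4R}}|a|\,|X-x|^2\Big)^{\frac12}\lesssim\Big(\frac LR\Big)^\nu .
\]
This proves (F1).
\end{proof}

\subsection{Proof of Theorem \ref{thm:reg}: Stretched exponential moments for $\rr$}

\begin{proof}[Proof of Theorem \ref{thm:reg}]
The assertions on the corrector are contained in Lemma \ref{lem:cor}. We apply Proposition \ref{prop:stab} twice: first without a rate, and then with an algebraic rate which is deduced from the first application.

\medskip
\emph{Step 1. Excess decay.}
By \eqref{eq:EL} and the ergodic theorem, $\langle\cE_L\rangle\to0$. The variables $N_{6L}(w)^2$ are averages of an integrable stationary field, so they are uniformly integrable. Hence \eqref{eq:EL} gives $\langle\cE_L^2\one_{\{r_1\leq L\}}\rangle\to0$. Combining this with Lemma \ref{lem:clusters} and \eqref{eq:erg}, we find $\epsilon(R)\to0$ such that the set $G_R$ of $(R,\epsilon(R))$-typical fields has probability at least $\frac12$ for $R\geq C$.

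Let $r_0\geq C$ be the least dyadic number such that $a\in(G_R)^{R^s}$ for all dyadic $R\geq r_0$. By Lemma \ref{lem:conc},
\begin{equation}\label{eq:r0}
\P(r_0>r)\lesssim\exp(-cr^s).
\end{equation}
By case (I) of Proposition \ref{prop:stab}, the first part of Lemma \ref{lem:iter} applies. We write $r_0(z):=r_0(a(\cdot+z))$ for $z\in\Z^d$, and we may assume that $\Omega_0$ is invariant under these shifts.

\medskip
\emph{Step 2. Dependence of the corrector on the field.}
This step adapts the energy method for sensitivity estimates from \cite{GNO,BK}. Put $\beta':=\max\{\beta,\frac12\}$ and $\delta:=\frac18(1-\beta')$. For large $L$, let $\Omega_L\subset\Omega_0$ be the event that
\[
r_1(x)\leq(L+|x|)^{\frac12},\qquad r_0(z)\leq(L+|z|)^{\frac12},\qquad N_r(w)\leq r^\delta
\]
for all $x\in\R^d$, $z\in\Z^d$, and $r\geq L$. Union bounds and Markov's inequality on dyadic scales give $\P(\Omega_L^c)\lesssim L^{-2\delta}$.

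Let $a,a'\in\Omega_L$ with $\dd(a,a')\leq t$, and mark the objects belonging to $a'$ by a prime. The difference $v:=w_i-w_i'$ solves $-\nabla\cdot a\nabla v=\nabla\cdot g$ with $g:=(a-a')\nabla w_i'$. For $r\geq L$, a cell meeting $B_r$ lies in a ball $B_{Cr^{\beta'}}(z)$ with $z\in\Z^d\cap B_{2r}$. So \eqref{eq:almostlip} gives $\int_D|\nabla w'|_{a'}^2\lesssim r^{d\beta'+4\delta}$. On $D$ we have $|g|_{a^{-1}}\leq e^{2t}\dd_D(a,a')|\nabla w_i'|_{a'}$. Since $d(1-\beta')\geq16\delta$, summation over $D$ yields
\begin{equation}\label{eq:g}
\Big(\fint_{B_r}|g|_{a^{-1}}^2\Big)^{\frac12}\lesssim e^{Ct}r^{-6\delta}\qquad\text{for }r\geq L .
\end{equation}

We next check that $N_r(v)\to0$ as $r\to\infty$. Let $v^n:=Y_i+\psi_i^n-Y_i'-(\psi_i^n)'$. Then $\sup_{B_r}|v^n|=o(r)$. By \eqref{eq:erg}, $N_r(v)$ is bounded as $r\to\infty$, and $\limsup_rN_r(v-v^n)\leq2e^t/n$. Let $\eta$ be a cut-off function for $B_2$ in $B_3$, and test the equation for $v$ in $B_{4r}$ with $\eta(Y/r)v^n$. By \eqref{eq:vol} and \eqref{eq:g}, we get $\int\eta(Y/r)\nabla v^n\cdot a\nabla v=o(r^d)$. Hence $\limsup_rN_r(v)^2\lesssim e^{Ct}/n$ for every $n$.

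Let $h_k$ be the $a$-harmonic function in $B_{2^kL}$ with the boundary values of $v$. The energy estimate and \eqref{eq:g} give $N_{2^kL}(v-h_k)\lesssim e^{Ct}(2^kL)^{-6\delta}$. By \eqref{eq:almostlip},
\[
N_{2^jL}(h_{k+1}-h_k)\lesssim2^{(k-j)\delta}e^{Ct}(2^kL)^{-6\delta}\qquad\text{for }0\leq j\leq k .
\]
So $\nabla h_k$ converges to the gradient of an $a$-harmonic function $h$ on $\R^d$, and $N_r(v-h)\lesssim e^{Ct}r^{-6\delta}$ for $r\geq L$. Then $N_r(h)\to0$, and $h$ is constant by Lemma \ref{lem:iter}. We conclude that
\begin{equation}\label{eq:v}
N_r(w-w')\lesssim e^{Ct}r^{-6\delta}\qquad\text{for }r\geq L .
\end{equation}

\medskip
\emph{Step 3. An algebraic rate.}
We claim that $F:=\int\varphi_L\,\Xi$ satisfies
\begin{equation}\label{eq:Flip}
|F(a)-F(a')|\lesssim e^{Ct}L^{-6\delta}
\end{equation}
for $a,a'$ as in Step 2. For the first component of $\Xi$, write
\[
\int\varphi_L\nabla(Pw_i-P'w_i')=\int\varphi_L\nabla Pv-\int(Pw_i'-P'w_i')\nabla\varphi_L .
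\]
The first term is controlled by \eqref{eq:grad} and \eqref{eq:v}. The function $Pw_i'-P'w_i'$ vanishes on $\cG\cap\cG'$, which by \eqref{eq:vol} fills a third of each ball of radius $2\sqrt L$ centered in $B_L$. Poincar\'e's inequality on these balls and \eqref{eq:grad} bound the second term by $Ce^{Ct}L^{\delta-1/2}$. This suffices, since $\delta\leq\frac1{16}$.

For the second component, replacing $\varphi_L$ by $\varphi_L(Y)$ in $\int_{B_{2L}}\varphi_L(J_{ij}-J_{ij}')$ costs $Ce^{Ct}L^{\delta-3/4}$. We have
\[
J_{ij}-J_{ij}'=\nabla(Y_j-Y_j')\cdot a\nabla w_i+\nabla Y_j'\cdot(a\nabla v+g).
\]
The contribution of the last summand is controlled by \eqref{eq:vol}, \eqref{eq:g}, and \eqref{eq:v}. Since $w_i$ is $a$-harmonic and $|Y-Y'|\lesssim L^{1/4}$ in $B_{2L}$, the first summand contributes
\[
-\int_{B_{2L}}(Y_j-Y_j')\nabla(\varphi_L(Y))\cdot a\nabla w_i=O(L^{\delta-\frac34}).
\]
This proves \eqref{eq:Flip}.

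Fix a scalar component of $F$, still denoted by $F$, and a median $\bar F$. Apply Lemma \ref{lem:conc} to $\Omega_L\cap\{F\leq\bar F\}$ and to $\Omega_L\cap\{F\geq\bar F\}$, with $t$ a small multiple of $\log L$. By \eqref{eq:Flip}, $|F-\bar F|\lesssim L^{-\delta}$ outside an event of probability $O(L^{-c})$. Lemma \ref{lem:cor} gives $\langle|F|^{3/2}\rangle\lesssim1$, and thus $|\bar F|\lesssim1$. By H\"older's inequality, $\langle|F-\bar F|\rangle\lesssim L^{-\delta}+L^{-c/3}$. As $\langle F\rangle=0$, the same bound holds for $|\bar F|$. With \eqref{eq:EL}, we obtain $\gamma_1>0$ such that
\begin{equation}\label{eq:rate}
\langle\cE_L\rangle\lesssim L^{-\gamma_1}.
\end{equation}

\medskip
\emph{Step 4. Conclusion.}
Let $s$ and $L=R^\gamma$ be as in either case of Proposition \ref{prop:stab}. With probability tending to $1$ as $R\to\infty$, the first two conditions in \eqref{eq:typical} hold, the radius from Step 1 satisfies $r_0\leq L$ on $\Z^d\cap B_{8R}$, and $\fint_{B_{6R}}\cE_L\leq L^{-\gamma_1/2}$. On this event, \eqref{eq:EL} and \eqref{eq:almostlip} with $\delta=\gamma\gamma_1/4$ give $\cE_L\lesssim L^{\gamma_1/4}$ in $B_{6R}$. Therefore $\fint_{B_{6R}}\cE_L^2\lesssim L^{-\gamma_1/4}$.

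Hence there is $\gamma_2>0$ such that the $(R,R^{-\gamma_2})$-typical fields have probability at least $\frac12$ for large $R$. Redefine $r_0$ as in Step 1, now using these sets. Then \eqref{eq:r0} still holds. In case (I), the field $a$ has a $CR^{-\gamma_2}$-frame at every dyadic scale $R\geq r_0$. Lemma \ref{lem:iter} proves the theorem with $\rr:=Cr_0$.
\end{proof}

\section{The minimal radius $r_*$ under moment bounds}

\subsection{Proof of Lemma \ref{lem:re}: Optimal moments for $r_e$}

\begin{proof}[Proof of Lemma \ref{lem:re}]
Let $f=\mu^p$ or $f=\lambda^{-q}$, and put $A_R(x):=\fint_{B_R(x)}f$ for $R\geq1$. By Markov's inequality, $G:=\{A_R(0)\leq\frac32\langle f\rangle\}$ has probability at least $\frac13$. If $a\in G^t$ and $a'\in G$ satisfy $\dd(a,a')\leq t$, then $f(a)\leq\frac32f(a')$ outside at most $Ct^2$ cells. The intersection of a cell with $B_R$ is covered by a bounded number of balls of radius $R^\beta$ centered in $\frac1d\Z^d\cap B_{2R}$. By stationarity, for each $x\in\frac1d\Z^d$ the estimate
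\[
A_R(x)\leq\tfrac94\langle f\rangle+Ct^2R^{-d(1-\beta)}\max_{z\in\frac1d\Z^d\cap B_{2R}(x)}A_{R^\beta}(z)
\]
therefore holds with probability at least $1-36e^{-\sqrt\kappa t}$.

Let $m$ attain the maximum in \eqref{eq:sstar}. We use this estimate at the radii $R,R^\beta,\dots,R^{\beta^{m-1}}$ and at all lattice points in $B_{CR}$. By \eqref{eq:alpha}, we have $A_1\lesssim t^{1/\alpha}$ in $B_{CR}$ outside an event of probability $CR^de^{-ct}$, and this also bounds the averages at radius $R^{\beta^m}$. Thus, with probability at least $1-CR^de^{-ct}$,
\[
A_R(0)\leq\tfrac94\langle f\rangle+C\sum_{j=1}^{m-1}t^{2j}R^{-d(1-\beta^j)}+Ct^{2m+\frac1\alpha}R^{-d(1-\beta^m)} .
\]
Take $t=c_0R^{s_*}$. We have $(2m+\frac1\alpha)s_*=d(1-\beta^m)$, and $2js_*\leq\frac jmd(1-\beta^m)\leq d(1-\beta^j)$ for $j\leq m$. So $A_R(0)\leq3\langle f\rangle$ if $c_0$ is small.

If this holds for both choices of $f$ and all integers $R\geq r\geq C$, then $A_R(0)\leq4\langle f\rangle$ for all real $R\geq r$, and so $r_e\leq r$. Summation over $R$ gives $\P(r_e>r)\lesssim\exp(-cr^{s_*})$.
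\end{proof}

\subsection{Proof of Theorem \ref{thm:rstar}: Optimal moments for $r_*$}

\begin{proof}[Proof of Theorem \ref{thm:rstar}]
The second part follows from the first, Lemma \ref{lem:re}, and \eqref{eq:compare}. To prove the first part, let $r_0$ be the radius from Step 4 of the previous proof in case (II). It satisfies \eqref{eq:r0}. Put $r':=\max\{r_0,r_e\}$. At every dyadic scale $R\geq Cr'$, the field $a$ has an $R^{-\gamma_2/2}$-frame with $Z=\mathrm{id}$ and $U=u$. Lemma \ref{lem:iter} gives $N_r(w)\lesssim1$, and hence
\begin{equation}\label{eq:apriori}
\fint_{B_r}|\nabla\phi_i|^{\frac{2q}{q+1}}+\fint_{B_r}|q_i|^{\frac{2p}{p+1}}\lesssim1\qquad\text{for }r\geq Cr' .
\end{equation}

\emph{Step 1. Averages of the gradient and the flux.}
Apply \eqref{eq:hC2} and \eqref{eq:hflux} to a multiple of $w_i$. For some $\gamma_3\in(0,1)$, $b_R:=R^{1-\gamma_3}$, and $A_R:=\nabla w_i*\varphi_{b_R}$, we obtain
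\[
|\nabla A_R|\lesssim R^{-1},\qquad|q_i*\varphi_{b_R}-\ah A_R|\lesssim R^{-\gamma_3}\qquad\text{in }B_{R/2}.
\]
Since $A_R*\varphi_{b_{2R}}=A_{2R}*\varphi_{b_R}$, it follows that $|A_R-A_{2R}|\lesssim R^{-\gamma_3}$ in $B_{R/4}$. By the ergodic theorem, $A_R(0)\to e_i$ almost surely, and then $A_R(x)\to e_i$ for every $x$. Summing over dyadic scales gives $|A_R-e_i|\lesssim R^{-\gamma_3}$ in $B_{R/4}$.

Let $r\geq Cr'$, and let $\zeta$ be Lipschitz and supported in $B_{4r}$. Choose a dyadic $R\in[16r,32r)$ and compare $\zeta$ with $\zeta*\varphi_{b_R}$. Using \eqref{eq:apriori}, we find
\begin{equation}\label{eq:weak}
\Big|\int\zeta\,\nabla\phi_i\Big|+\Big|\int\zeta\,(q_i-\ah e_i)\Big|\lesssim r^{d+1-\gamma_3}\sup|\nabla\zeta| .
\end{equation}

\emph{Step 2. Sublinearity of $\phi$.}
For $\theta\leq\frac12$, \eqref{eq:weak} gives $|\nabla\phi*\varphi_{\theta r}|\lesssim\theta^{-d-1}r^{-\gamma_3}$ in $B_r$. By \eqref{eq:moll} and \eqref{eq:apriori}, the first entry of $\Sigma(r)$ is $\lesssim\theta^\nu+\theta^{-d-1}r^{-\gamma_3}$. Optimizing in $\theta$ bounds it by $Cr^{-\gamma_4}$ with $\gamma_4>0$.

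\emph{Step 3. Sublinearity of $\sigma$.}
Each component of $\sigma$ solves $-\Delta\sigma=\nabla\cdot f$, where $f$ is a fixed linear function of $q_i-\ah e_i$. Let $\eta$ be a cut-off function for $B_2$ in $B_4$, and let $\sigma^r$ be the decaying solution of $-\Delta\sigma^r=\nabla\cdot(\eta(\cdot/r)f)$. The Calder\'on--Zygmund estimate and \eqref{eq:apriori} give $\fint_{B_{3r}}|\nabla\sigma^r|^{\frac{2p}{p+1}}\lesssim1$. Now use \eqref{eq:weak} with $\zeta$ equal to $\eta(\cdot/r)$ times a translated second derivative of the Newtonian potential of $\varphi_{\theta r}$. This gives $|\nabla\sigma^r*\varphi_{\theta r}|\lesssim\theta^{-d-1}r^{-\gamma_3}$. As in Step 2, with $p$ and $q$ exchanged,
\[
\frac1r\Big(\fint_{B_r}\Big|\sigma^r-\fint_{B_r}\sigma^r\Big|^{\frac{2q}{q-1}}\Big)^{\frac{q-1}{2q}}\lesssim r^{-\gamma_4}.
\]
Both $\sigma^{2r}-\sigma^r$ and $\sigma-\sigma^r$ are harmonic in $B_{2r}$. Hence $\sup_{B_{r/2}}|\nabla(\sigma^{2r}-\sigma^r)|\lesssim r^{-\gamma_4}$, and the sublinearity of $\sigma$ gives $\sup_{B_{r/2}}|\nabla(\sigma-\sigma^r)|\to0$ as $r\to\infty$. By telescoping, $|\nabla(\sigma-\sigma^{2r})|\lesssim r^{-\gamma_4}$ in $B_r$.

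We have shown that $\Sigma(r)\lesssim r^{-\gamma_4}$ for $r\geq Cr'$. Since $\Sigma(r)\lesssim\Sigma(Cr)$, this extends to all $r\geq r'$. The theorem follows with $r_s:=\max\{r_0,C\}$, where $C$ is large in terms of $C_0$.
\end{proof}

\section{Two examples}

\subsection{A Poisson construction}

Let $S_k\subset\R^d$ be bounded Borel sets, and let $n_k,\iota_k>0$ and $T_k\in[1,\infty]$. Consider a Poisson process of points $(k,x,h)$, with $x\in\R^d$ and $h>0$, of intensity $\iota_k\,dx\,e^{-h}dh$. Define
\begin{equation}\label{eq:example}
a:=e^g\,\mathrm{Id},\qquad g(y):=\max_{(k,x,h)}\one_{x+S_k}(y)\min\Big\{\frac h{\sqrt{n_k}},\ \log T_k\Big\}.
\end{equation}

\begin{lemma}[Spectral gap for the Poisson construction]\label{lem:poisson}
Suppose that $\sum_k\iota_k|S_k+B_1|\leq1$ and that every translate of $S_k$ meets at most $Cn_k$ cells, with $C$ independent of $k$. Then \eqref{eq:example} defines an ensemble which satisfies \eqref{eq:sg} and $\lambda\geq1$. If $n_k\geq4p^2$ for all $k$, then $K\leq4$. If $n_k\to\infty$ and all $T_k$ are finite, then $\mu$ has all moments.
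\end{lemma}

\begin{proof}
Only finitely many points affect a bounded set, so $a\in\Omega$. Stationarity and ergodicity are inherited from the Poisson process. The moment bounds follow from
\[
\langle\mu^t\rangle\leq1+\sum_k\iota_k|S_k|\int_0^\infty\min\{e^{th/\sqrt{n_k}},T_k^t\}e^{-h}dh .
\]

Let $F$ be as in Definition \ref{def:sg}. Adding a point with $h=0$ does not change $F$. We apply the first statement of Lemma \ref{lem:mecke}, then Hardy's inequality $\int_0^\infty|\psi-\psi(0)|^2e^{-h}\leq4\int_0^\infty|\psi'|^2e^{-h}$, and then the second statement of that lemma. This gives
\[
\big\langle(F-\langle F\rangle)^2\big\rangle\leq4\Big\langle\sum_{(k,x,h)}|\partial_hF|^2\Big\rangle .
\]
Let $A\subset x+S_k$ be the set where $(k,x,h)$ is the only maximizer in \eqref{eq:example}. By the chain rule and the Cauchy--Schwarz inequality, almost surely
\[
|\partial_hF|^2\lesssim\frac1{n_k}\Big(\int_A\Big|a^{\frac12}\frac{\partial F}{\partial a}a^{\frac12}\Big|\Big)^2\lesssim\sum_D\Big(\int_{D\cap A}\Big|a^{\frac12}\frac{\partial F}{\partial a}a^{\frac12}\Big|\Big)^2 .
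\]
The sets $A$ of different points are disjoint, so summation yields \eqref{eq:sg}.
\end{proof}

\begin{remark}\label{rem:heavy}
Take a single shape $S=B_1$ with $T=\infty$ and $n=t^2$. Then $\langle\mu^t\rangle=\infty$. The proof of \eqref{eq:sg} also applies to the quotient of two independent copies of this field, for which $\langle\mu^t\rangle=\langle\lambda^{-t}\rangle=\infty$. By Lemma \ref{lem:conc}, inequality \eqref{eq:sg} does force local norms of $\mu$ and $\lambda^{-1}$ to have moments of some small order depending on $\kappa$. The example shows that this order can be arbitrarily small.
\end{remark}

\subsection{Proof of Theorem \ref{thm:opt}: Optimality of the exponents}

\begin{proof}[Proof of Theorem \ref{thm:opt}]
We count cells as follows. A cell meeting the shell $\{r\leq1+|x|<2r\}$ has diameter $\lesssim r^\beta$ and contains a ball of radius $\gtrsim r^\beta$. Up to a constant, the number of cells meeting a set is therefore bounded by the sum, over dyadic $r\geq1$, of the number of balls of radius $r^\beta$ needed to cover its part in the shell. A set of diameter $\lesssim R$ meets only a bounded number of shells with $r\geq R$.

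In both examples, $\iota_k:=R_k^{-2d}$ and $k\geq k_0$ with $k_0$ large. We call $(k,x,h)$ \emph{special} if $x\in B_1$ and $h\geq\sqrt{n_k}\log T_k$.

\medskip
\emph{Step 1. Conducting wires.}
Let $R_k:=2^{2^k}$ and
\[
S_k:=(-2R_k,2R_k)\times(-2,2)^{d-1},\qquad n_k:=R_k^{1-\beta},\qquad T_k:=R_k^{2d}.
\]
The part of a translate of $S_k$ in a shell is covered by $C\min\{r,R_k\}^{1-\beta}$ balls of radius $r^\beta$. So Lemma \ref{lem:poisson} applies.

Consider the event that there is a special point $(k,x,h)$ and that no other point of index at least $k$ affects $B_{R_k}$. Its probability is at least
\begin{equation}\label{eq:wireprob}
cR_k^{-2d}\exp\big(-2dR_k^{(1-\beta)/2}\log R_k\big).
\end{equation}
On this event, write $R:=R_k$. In $B_R$ we have $a=T_k\mathrm{Id}$ on the wire $x+S_k$, and $\mu\leq R^d$ elsewhere. Let $u$ be $a$-harmonic in $B_R$ with boundary values $x_1$. Since $\one_{x+S_k}e_1$ is divergence-free in $B_R$,
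\[
\int_{B_R}|\nabla u-e_1|_a^2=-\int_{B_R\setminus(x+S_k)}e_1\cdot a(\nabla u-e_1),
\]
and so $\int_{B_R}|\nabla u-e_1|_a^2\lesssim R^{2d}=T_k$. It follows that $N_r(u)^2\simeq T_kr^{1-d}$ for $C\leq r\leq R$. Whatever its constant, \eqref{eq:mvp} fails for $r=\theta R$ with a small $\theta>0$ independent of $k$. Thus $\rr\geq\theta R_k$ on this event for all large $k$, and \eqref{eq:wireprob} proves the first part.

\medskip
\emph{Step 2. A set of Cantor type.}
Let $m$ attain the maximum in \eqref{eq:sstar}, and write $s:=s_*$. Subtracting $s(1+2\alpha m)=\alpha d(1-\beta^m)$ from $s(1+2\alpha(m\pm1))\geq\alpha d(1-\beta^{m\pm1})$ gives
\[
d(1-\beta)\beta^m\leq2s\leq d(1-\beta)\beta^{m-1},
\]
where $\beta^0:=1$. Put $R:=R_k:=2^k$, $n:=R^{2s}$, and $b_j:=R^{\beta^j}$. Then
\[
(b_m/b_{m+1})^d\leq n\leq(b_j/b_{j+1})^d\qquad\text{for }0\leq j<m .
\]
Generation $0$ consists of the cube of side $b_0=R$ centered at the origin. For $j<m$, divide each cube of generation $j$ into $\lfloor n^{1/d}\rfloor^d$ congruent subcubes, and keep in each of them the concentric cube of side $b_{j+1}$. Let $S_k$ be the union of the cubes of generation $m$. Then
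\[
|S_k|\simeq n^mb_m^d=R^{d-s/\alpha}.
\]

We claim that, for any ball $B$ of radius $2r\geq2$, the set $S_k\cap B$ is covered by $Cn$ balls of radius $r^\beta$. For $r\geq R$, use the cubes of generation $1$. For $r\leq b_m$, cover all of $B$, noting that $r^{d(1-\beta)}\leq n$. Now let $b_{j+1}\leq r\leq b_j$ with $0\leq j<m$. Then $B$ meets at most $C(1+n(r/b_j)^d)$ cubes of generation $j+1$. Since $b_{j+2}\leq r^\beta\leq b_{j+1}$, the part of $S_k$ in each of them is covered by $C\min\{n,(b_j/r)^{\beta d}\}$ balls of radius $r^\beta$. The product of these two numbers is at most $Cn$, as claimed.

Consequently, every translate of $S_k$ meets at most $Ckn$ cells.

\medskip
\emph{Step 3. The ellipticity radius of the second example.}
Use these sets in \eqref{eq:example}, with $n_k:=kR_k^{2s}$ and $T_k^p:=AR_k^{s/\alpha}$ for a constant $A\geq1$. By Lemma \ref{lem:poisson}, inequality \eqref{eq:sg} holds, and $K\leq4$ regardless of $A$.

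If $\sup_{B_1}\mu^p>t\geq e^p$, then some point affecting $B_1$ has $T_k^p>t$ and $h\geq\sqrt{n_k}\geq R_k^s\geq(t/A)^\alpha$. This has probability at most $\exp(-(t/A)^\alpha)$. As $\lambda\geq1$, condition \eqref{eq:alpha} holds.

If there is a special point of index $k$, then $\fint_{B_{dR_k}}\mu^p\geq cA$. We fix $A$ so large that $cA>16^p\geq(4K)^p$. Then
\[
\P(r_e\geq R_k)\geq cR_k^{-2d}\exp\big(-Ck^{3/2}R_k^{s_*}\big).
\]
Since $k=\log_2R_k$ and $r_*\geq r_e$, this proves the second part.
\end{proof}

\appendix
\section{Some standard tools}

\begin{lemma}[Filling a cluster]\label{lem:fill}
Let $\cC\subset\R^d$ be bounded, open, and connected. Let $V$ be the unbounded component of $\R^d\setminus\cC$, and let $\widehat\cC:=\R^d\setminus V$. Then $\widehat\cC$ is open and connected, it lies in the convex hull of $\cC$, and $\partial\widehat\cC$ is connected. If $\cC_1,\cC_2$ are disjoint sets of this kind, then $\widehat\cC_1,\widehat\cC_2$ are nested or disjoint.
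\end{lemma}

\begin{proof}
We use two classical facts \cite[\S46 and \S57]{Kur}. In a connected space, the complement of a component of the complement of a connected set is connected. Moreover, $\R^d$ is unicoherent: two closed connected sets which cover $\R^d$ have a connected intersection.

As $V$ is closed, the first fact shows that $\widehat\cC$ is open and connected. The second shows that $\partial\widehat\cC=\overline{\widehat\cC}\cap V$ is connected. A point outside the convex hull lies in a closed half-space disjoint from $\cC$, and hence in $V$.

If $\cC_2\cap V_1=\emptyset$, then $V_1\subset V_2$, so $\widehat\cC_2\subset\widehat\cC_1$. The same holds with the indices exchanged. In the remaining case, $\cC_2\subset V_1$ and $\cC_1\subset V_2$. Then $\widehat\cC_1$ is a connected subset of $\R^d\setminus\cC_2$ which meets $V_2$, so $\widehat\cC_1\subset V_2$.
\end{proof}

\begin{lemma}[Interpolation]
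On a fixed ball,
\begin{equation}\label{eq:GN}
\|f\|_{L^{2p/(p-1)}}\lesssim\|f\|_{L^{2q/(q+1)}}^\nu\|f\|_{W^{1,2q/(q+1)}}^{1-\nu}.
\end{equation}
In particular, for $0<\theta\leq\frac12$,
\begin{equation}\label{eq:moll}
\|f-f*\varphi_\theta\|_{L^{2p/(p-1)}(B_2)}\lesssim\theta^\nu\|\nabla f\|_{L^{2q/(q+1)}(B_3)}.
\end{equation}
Both bounds also hold with $p$ and $q$ exchanged.
\end{lemma}

\begin{proof}
Since $d(\frac{q+1}{2q}-\frac{p-1}{2p})=1-\nu$, the first bound follows from H\"older's and Sobolev's inequalities. Applying it to $f-f*\varphi_\theta$ gives the second.
\end{proof}

\begin{lemma}[Poincar\'e inequality and Mecke formula {\cite[Theorems 18.7 and 4.1]{LP}}]\label{lem:mecke}
Let $\mathcal P$ be a Poisson process with $\sigma$-finite intensity measure $\mathfrak m$. For bounded measurable $F$ and nonnegative measurable $f$,
\[
\big\langle(F-\langle F\rangle)^2\big\rangle\leq\int\big\langle(F(\mathcal P+\delta_z)-F(\mathcal P))^2\big\rangle\,\mathfrak m(dz),
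\]
\[
\Big\langle\sum_{z\in\mathcal P}f(z,\mathcal P)\Big\rangle=\int\langle f(z,\mathcal P+\delta_z)\rangle\,\mathfrak m(dz).
\]
\end{lemma}

\end{document}
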